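\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\Eh}{\mathcal E_h}
\newcommand{\Px}{\mathcal P_k}

\title{Membrane Locking of Regge-Interpolated\\ Shell Elements of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that Regge interpolation of the membrane strain does not give convergence uniformly in the shell thickness $t$, for any polynomial degree $k$. The shell is a cylindrical panel with symmetry conditions on its curved edges, and the mesh is any quasi-uniform triangulation that does not follow the generators. Lagrange functions serve as discrete Airy stress functions, which turns the reduced constraint into a Galerkin discretization of a degenerate diffusion equation. A jump estimate then bounds the discrete compliance by $Ct^2h^{-4k}$ for bending loads whose exact compliance stays positive. The bound holds for every discretization of the bending energy, and the loss of convergence persists with isoparametric geometry. For $k\ge2$ the threshold $t\approx h^{2k}$ is sharp. If one curved edge is free, as in the usual benchmark, the spurious stiffening disappears for $k\ge3$.
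\end{abstract}

\section{Introduction}

Consider a linearly elastic shell of thickness $t>0$ under a load that is scaled by $t^3$. In Koiter's model the displacement $u$ of the midsurface minimizes
\begin{equation}\label{eq:koiter}
t^{-2}m(\eps(u))+b(u)-2\ell(u),
\end{equation}
where $\eps(u)$ is the membrane strain, $m$ and $b$ are the quadratic membrane and bending energies, and $\ell$ is the work of the load. As $t\to0$, the minimizer converges to a displacement with $\eps(u)=0$.

Finite element spaces rarely contain enough displacements of this kind. The discrete shell is then too stiff, which is known as membrane locking \cite{Pit,CPSV,CB}. Estimates that are uniform in $t$ have been proved for mixed methods with bubble functions, under restrictions on the geometry or the mesh size \cite{AB,BS}, and for stabilized methods \cite{CS}. Most elements in practical use instead replace $\eps(u)$ by an interpolant, and little has been proved about them \cite{CB}. An exception is the analysis of a bilinear element for shallow shells on rectangular meshes \cite{HP}. For triangles of any degree $k$, Neunteufel and Sch\"oberl \cite{NS1,NS2} proposed to interpolate the strain into the Regge space of degree $k-1$ \cite{Chr,Li}. The method has no parameter and can be combined with any bending discretization. It performs well in benchmarks on both structured and unstructured meshes. Whether it converges uniformly in $t$ for bending-dominated shells appears to have remained open. For $k=1$ the reduced constraint fixes the edge lengths of a polyhedral surface, and the sensitivity of that constraint to the mesh is known; see, for example, \cite{Qua}.

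This paper answers the question in the negative for every $k\ge1$ and determines the thickness at which locking sets in. On a cylindrical panel whose mesh does not follow the generators, there are smooth bending loads for which
$$
\frac{\text{discrete compliance}}{\text{exact compliance}}\le C\Big(\frac{t}{h^{2k}}\Big)^2
$$
(Theorem~\ref{thm:lock}). Uniform convergence therefore fails even in $L^2$. The parabolic cylinder is a counterexample for the isoparametric method of every degree. For $k\ge2$, so is every other panel considered here, including circular ones (Corollary~\ref{cor:iso}).

Counting constraints does not detect this behavior, since the Regge space and the displacement space have the same dimension up to boundary terms. The proof tests the reduced strain with the stresses generated by continuous piecewise polynomial Airy functions. These tests commute with the interpolation and eliminate the horizontal displacement. What remains is a diffusion equation along the generators for the vertical displacement. Such equations are known to lock on non-aligned meshes \cite{BaSu}, and a jump estimate makes the effect quantitative. The argument never uses the discrete bending energy.

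The same reduction explains the good numerical results. The nodal interpolant of a smooth bending has scaled membrane strain of order $h^k/t$. With Regge interpolation, a corrected interpolant achieves $h^k/\sqrt t$, so that for $k\ge2$ no stiffening occurs while $t\gg h^{2k}$. If one curved edge is free and $k\ge3$, none occurs for any $t$ (Theorem~\ref{thm:approx} and Corollary~\ref{cor:nolock}).

Section~\ref{sec:pre} describes the shell and the method. Section~\ref{sec:airy} derives the scalar equation. Locking is proved in Section~\ref{sec:lock}, and Section~\ref{sec:sharp} treats the sharpness of the threshold and the free edge.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Let $\Omega=(0,1)^2$ with coordinates $(x,y)$. The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The space $\Px$ consists of the polynomials of degree at most $k$ in $x$ alone.

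Let $\Th$ belong to a shape-regular and quasi-uniform family of triangulations of $\Omega$ with mesh size $h\le1$. The set of all edges is $\Eh$, the set of interior edges is $\Eh^i$, and $\Eh'$ is the set of edges that do not lie on $x=0$ or $x=1$. The $L^2$ norm over a set $\mathcal E$ of edges is $\|\cdot\|_{\mathcal E}$, and $\nabla_h$ is the elementwise gradient. On the boundary of a triangle, $n$ is the outward unit normal and $\tau=(-n_2,n_1)$. For a matrix field, set $\sigma_{\tau\tau}=\tau\cdot\sigma\tau$.

Let $V_h$ be the space of continuous piecewise polynomials of degree $k\ge1$, with nodal interpolation operator $I_h$. On an edge, $\jump{\partial_nz}$ is the sum of the outward normal derivatives from the one or two adjacent triangles. Define
$$
|z|_{2,h}^2:=\|\nabla_h^2z\|^2+h^{-1}\|\jump{\partial_nz}\|_{\Eh}^2,
$$
with associated bilinear form $(\cdot,\cdot)_{2,h}$. Since boundary edges are included, this seminorm vanishes only on constants. Constants hidden in $\lesssim$ and $\approx$ do not depend on $h$ or $t$.

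Two facts about piecewise polynomials $g$ of fixed degree will be used. First, the broken Poincar\'e inequality \cite{Bre} states that
\begin{equation}\label{eq:poinc}
\|g\|\lesssim\|\nabla_hg\|+h^{-1/2}\|\jump{g}\|_{\Eh^i}+|\bar g|,
\end{equation}
where $\bar g$ is the mean of $g$ over $\Omega$ or over one of its sides. Second, a sequence with $h\to0$ for which the right-hand side is bounded is relatively compact in $L^2(\Omega)$ \cite{BO}.

\subsection{The cylindrical panel}
Let $\varphi\in C^\infty([0,1])$ with $\varphi''>0$. The midsurface has the chart $X(x,y)=(x,y,\varphi(x))$ and the unit normal
$$
\nu=(1+\varphi'^2)^{-1/2}(-\varphi',0,1).
$$
Its generators are the lines $x=\text{const}$. Write $u=(v,w)$ with horizontal part $v\in\mathbb R^2$ and vertical part $w$, and let $\tilde v:=v+w\nabla\varphi$ be the covariant tangential components. The membrane and bending strains are
\begin{align}
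\eps(u)&=\sym\nabla v+\sym(\nabla\varphi\otimes\nabla w)=\sym\nabla\tilde v-w\nabla^2\varphi,\label{eq:strain}\\
\rho_{\alpha\beta}(u)&=\nu\cdot(\partial_{\alpha\beta}u-\Gamma^\gamma_{\alpha\beta}\partial_\gamma u),\notag
\end{align}
and $\Gamma^1_{11}$ is the only nonzero Christoffel symbol. The material is homogeneous and isotropic, so $m(\sigma)\approx\|\sigma\|^2$ and $b(u)\approx\|\rho(u)\|^2$. The load is vertical: $\ell(u)=(f,w)$ with $f\in L^2(\Omega)$.

The symmetry conditions on a side of $\Omega$ are $\tilde v\cdot n=0$ and $\nu\cdot\partial_nu=0$. They prohibit conormal displacement and rotation about the edge. Three supports are considered.
\begin{itemize}
\item[(S)] The symmetry conditions hold on all four sides.
\item[(C)] In addition to (S), $u=0$ on $x=0$ and $x=1$. The straight edges are thus clamped.
\item[(F)] The side $y=1$ is free, and the symmetry conditions hold on the others.
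\end{itemize}
Let $\Gamma_f$ be the free part of $\partial\Omega$ and $\Gamma_s:=\partial\Omega\setminus\Gamma_f$.

Suppose that $u$ is admissible and $\eps(u)=0$. Then $\eps_{22}=0$ gives $v_2=0$, and $\eps_{12}=0$ gives $\partial_y\tilde v_1=0$. Finally $\eps_{11}=0$ gives $\varphi''w=\partial_x\tilde v_1$. The inextensional displacements are therefore the plane bendings $u_a$ defined by
$$
w=a(x),\qquad \tilde v_1=\int_0^x\varphi''a\,dx,\qquad v_2=0.
$$
Here $a$ ranges over
$$
\mathcal A:=\Big\{a\in H^2(0,1):\ a'(0)=a'(1)=0,\ \int_0^1\varphi''a\,dx=0\Big\},
$$
with the further conditions $a(0)=a(1)=0$ in case (C). The only nonzero bending strain of $u_a$ is $\rho_{11}=(1+\varphi'^2)^{1/2}a''$. Hence $b(u_a)=\int_0^1\beta\,(a'')^2dx$ for a smooth function $\beta>0$.

Let $u^t=(v^t,w^t)$ minimize \eqref{eq:koiter}. Its compliance $J(t):=(f,w^t)$ is the negative of the minimum, so
\begin{equation}\label{eq:J0}
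J(t)\ge J_0:=\max_{a\in\mathcal A}\{2(f,a)-b(u_a)\}\qquad\text{for all }t>0.
\end{equation}
No nonzero admissible displacement has $\eps=\rho=0$. Korn's inequality on surfaces and the standard penalty argument \cite{Cia,CB} thus show that, as $t\to0$, $J(t)\to J_0$ and $w^t$ converges in $L^2$ to the maximizer in \eqref{eq:J0}. The problem is bending dominated when $J_0>0$.

\subsection{Regge interpolation}
The Regge space $\Sigma_h$ consists of the symmetric matrix fields that are piecewise polynomial of degree $k-1$ and have single-valued $\sigma_{\tau\tau}$ on each edge. Its canonical interpolation operator $\Pi_h$ preserves the degrees of freedom \cite{Li}
\begin{equation}\label{eq:dofs}
\int_e\sigma_{\tau\tau}\,q\,ds,\quad q\in P_{k-1}(e),\qquad
\int_T\sigma:Q,\quad Q\in P_{k-2}(T;\mathbb R^{2\times2}_{\rm sym}).
\end{equation}
The triangles in $\Omega$ are affine, so this agrees with the definition by covariant pullback from the curved element to the reference triangle. The Bramble--Hilbert lemma gives
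\begin{equation}\label{eq:interp}
\|\sigma-\Pi_h\sigma\|_{L^2(T)}+h|\sigma-\Pi_h\sigma|_{H^1(T)}\lesssim h^j|\sigma|_{H^j(T)},\qquad1\le j\le k.
\end{equation}

Let $U_h\subset V_h^3$ be defined by $\tilde v\cdot n=0$ on $\Gamma_s$ and, in case (C), by $u=0$ on the straight edges. The method of \cite{NS1} minimizes
\begin{equation}\label{eq:method}
t^{-2}m(\Pi_h\eps(u_h))+b_h(u_h)-2(f,w_h)\qquad\text{over }u_h=(v_h,w_h)\in U_h.
\end{equation}
The discrete bending energy $b_h$ includes the conditions on the rotation. Until Section~\ref{sec:sharp} it is an arbitrary nonnegative quadratic form, which may depend on $t$. A minimizer is assumed to exist and is denoted by $u_h^t=(v_h^t,w_h^t)$. The discrete compliance $J_h(t):=(f,w_h^t)$ is the negative of the minimum.

The isoparametric version replaces $\varphi$ by $I_h\varphi$ in the first expression in \eqref{eq:strain}. This changes nothing if $\varphi\in\Px$. For $k=1$ it leaves $\Pi_h\eps(u_h)$ unchanged for every $\varphi$, because $\partial_\tau w_h$ is constant on each edge. The remaining cases are treated in Section~\ref{sec:iso}.

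\section{Discrete Stress Functions}\label{sec:airy}

For $z\in V_h$ and a piecewise $H^1$ symmetric field $\sigma$ with single-valued $\sigma_{\tau\tau}$, define
$$
\langle\sigma,z\rangle:=\sum_{T\in\Th}\Big(\int_T\sigma:\cof\nabla^2z-\int_{\partial T}\sigma_{\tau\tau}\,\partial_nz\,ds\Big),\qquad
\cof\nabla^2z=\begin{pmatrix}z_{yy}&-z_{xy}\\-z_{xy}&z_{xx}\end{pmatrix}.
$$
This is the work of the Airy stress of $z$, including its line forces on the edges. It is the Hellan--Herrmann--Johnson form with rotated matrices, and the properties in the next lemma are familiar from that setting \cite{BOP,CHH}.

\begin{lemma}\label{lem:pair}
For $z\in V_h$ it holds that
\begin{equation}\label{eq:commute}
\langle\sigma,z\rangle=\langle\Pi_h\sigma,z\rangle,\qquad
|\langle\Pi_h\sigma,z\rangle|\lesssim\|\Pi_h\sigma\|\,|z|_{2,h}.
\end{equation}
Moreover, every continuous piecewise smooth vector field $g$ satisfies
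\begin{equation}\label{eq:green}
\langle\sym\nabla g,z\rangle=-\int_{\partial\Omega}(n\cdot\partial_\tau g)\,\partial_\tau z\,ds.
\end{equation}
\end{lemma}
\begin{proof}
On each triangle $\cof\nabla^2z$ has degree $k-2$, and on each edge $\partial_nz$ has degree $k-1$. Hence the pairing depends only on the moments \eqref{eq:dofs}. The bound in \eqref{eq:commute} follows from the inverse trace inequality.

The rows of $\cof\nabla^2z$ are divergence free, and
\begin{equation}\label{eq:cofn}
(\cof\nabla^2z)\,n=\partial_\tau(z_y,-z_x),\qquad(z_y,-z_x)=(\partial_\tau z)\,n-(\partial_nz)\,\tau.
\end{equation}
Integration by parts on $T$ and then along the closed curve $\partial T$ gives
$$
\int_T\nabla g:\cof\nabla^2z=\int_{\partial T}\big((\tau\cdot\partial_\tau g)\,\partial_nz-(n\cdot\partial_\tau g)\,\partial_\tau z\big)\,ds.
$$
The first term on the right cancels the edge term of the pairing. The second has opposite values on the two sides of an interior edge. This proves \eqref{eq:green}.
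\end{proof}

Set
$$
Z_h:=\{z\in V_h:\ z=0\text{ on }\Gamma_f\},\qquad c(w,z):=\int_\Omega\varphi''\,w_y\,z_y.
$$
The following identity is a discrete form of the classical scalar equation for infinitesimal bendings of a graph.

\begin{theorem}\label{thm:airy}
For all $u_h\in U_h$ and $z\in Z_h$,
\begin{equation}\label{eq:airy}
\langle\Pi_h\eps(u_h),z\rangle=c(w_h,z).
\end{equation}
\end{theorem}
\begin{proof}
On each side of $\Omega$, either $\tilde v_h\cdot n$ or $z$ vanishes. Therefore \eqref{eq:green} gives $\langle\sym\nabla\tilde v_h,z\rangle=0$. By \eqref{eq:strain} and \eqref{eq:commute}, the left-hand side of \eqref{eq:airy} equals $-\langle w_h\nabla^2\varphi,z\rangle$. Since $\tau_1^2=n_2^2$ and $z_y=n_2\partial_nz+n_1\partial_\tau z$, the contribution of $T$ to $\langle w_h\nabla^2\varphi,z\rangle$ is
$$
\int_T\varphi''w_hz_{yy}-\int_{\partial T}\varphi''w_hn_2^2\,\partial_nz\,ds
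=-\int_T\varphi''(\partial_yw_h)z_y+\int_{\partial T}\varphi''w_h\,n_1n_2\,\partial_\tau z\,ds.
$$
The last integral cancels across interior edges, and $n_1n_2=0$ on $\partial\Omega$.
\end{proof}

\section{Membrane Locking}\label{sec:lock}

In this section the support is (S) or (C), so that $Z_h=V_h$. The meshes satisfy the following condition, on which the hidden constants may depend.

\begin{assumption}\label{ass:T}
There are $\theta>0$ and $N\in\mathbb N$, independent of $h$, with the following property. Any two triangles with a common edge are joined by a chain of at most $N$ triangles in which consecutive members share an edge with $|\tau_1|\ge\theta$.
\end{assumption}

Isolated edges along the generators are allowed, but long mesh lines in that direction are not. The usual mesh of isosceles triangles is an example. It has rows of vertices at $y=j/M$, with $x=i/M$ on even rows, and with $x=(i+\frac12)/M$ and the two endpoints on odd rows. All its interior edges satisfy $|\tau_1|\ge1/\sqrt5$.

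\subsection{Jump estimates}
On such meshes, the single derivative $z_y$ controls the jumps of all derivatives of $z\in V_h$. Let $y_T$ be the ordinate of the barycenter of $T$. Let $p_T\in\Px$ be the polynomial $z|_T$ evaluated at $(x,y_T)$, and define $q$ by $q|_T:=p_T$.

\begin{lemma}\label{lem:jump}
Every $z\in V_h$ has the following properties.
\begin{itemize}
\item[(a)] For $j\ge0$,
$$
\|\nabla_h^j(z-q)\|\lesssim h^{1-j}\|z_y\|,\qquad h^{-1/2}\|\jump{\partial_x^jq}\|_{\Eh^i}\lesssim h^{-j}\|z_y\|.
$$
In addition, $h^{-1/2}\|\jump{\partial_nz}\|_{\Eh'}\lesssim h^{-1}\|z_y\|$.
\item[(b)] There is $p\in\Px$ such that
$$
\sum_{j=0}^k\|\partial_x^j(q-p)\|+\|z-p\|_{H^1(\Omega)}+\|\nabla_h^2(z-p)\|\lesssim h^{-k}\|z_y\|,
$$
where the derivatives of $q$ are taken elementwise.
\item[(c)] There is a quadratic polynomial $r(x)$ such that
$$
|r''|\lesssim\|\nabla_h^2z\|+h^{-1}\|z_y\|,\qquad|z-r|_{2,h}\lesssim\|\nabla_h^2z\|+h^{-2}\|z_y\|.
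$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $B_T$ be the disc of radius $C_0h$ about the barycenter of $T$. The constant $C_0$ is chosen so that $B_T$ contains all the chains used below. Set $\eta_T:=\|z_y\|_{L^2(B_T\cap\Omega)}$. Then $\sum_T\eta_T^2\lesssim\|z_y\|^2$.

Let $T'\subset B_T$ be a triangle. The $y$-derivative of the polynomial $z|_{T'}$ is $O(h^{-1}\eta_T)$ on $B_T$. Integration in $y$ and inverse estimates give
\begin{equation}\label{eq:loc1}
\sup_{B_T}|\nabla^j(z|_{T'}-p_{T'})|\lesssim h^{-j}\eta_T.
\end{equation}
Suppose that two such triangles $T'$ and $T''$ share an edge with $|\tau_1|\ge\theta$. Since $z$ is continuous, $|p_{T'}-p_{T''}|\lesssim\eta_T$ on the projection of that edge onto the $x$-axis. This projection is an interval of length $\gtrsim h$, so the bound extends to $B_T$ by equivalence of norms. Following the chains of Assumption~\ref{ass:T} yields
\begin{equation}\label{eq:loc2}
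\sup_{B_T}|\partial_x^j(p_T-p_{T'})|\lesssim h^{-j}\eta_T
\end{equation}
whenever $T$ and $T'$ have a common vertex. Squaring and summing \eqref{eq:loc1} and \eqref{eq:loc2} proves (a). On the sides $y=0$ and $y=1$, one uses $\partial_nz=\pm z_y$.

For (b), choose $p$ so that $\partial_x^j(q-p)$ has mean zero over $\Omega$ for $j=0,\dots,k$. Then \eqref{eq:poinc} and (a) give
$$
\|\partial_x^j(q-p)\|\lesssim\|\partial_x^{j+1}(q-p)\|+h^{-j}\|z_y\|.
$$
The first term on the right vanishes for $j=k$. Downward induction on $j$ and the bound for $z-q$ in (a) prove (b).

For (c), let $c_i$ be the mean of $z_x$ on the side $x=i$, $i=0,1$. This side consists of $O(h^{-1})$ edges. Sum \eqref{eq:loc1} and \eqref{eq:loc2} with $j=1$ along it. The Cauchy--Schwarz inequality gives
$$
|z_x-c_i|\lesssim h^{-3/2}\|z_y\|\qquad\text{on the side }x=i.
$$
The divergence theorem on each triangle and (a) give
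$$
|c_1-c_0|\lesssim\|\nabla_h^2z\|+h^{-1/2}\|\jump{\partial_nz}\|_{\Eh^i}\lesssim\|\nabla_h^2z\|+h^{-1}\|z_y\|.
$$
Thus $r:=c_0x+\frac12(c_1-c_0)x^2$ has the required properties.
\end{proof}

\subsection{Collapse of the compliance}
By Lemma~\ref{lem:jump}(b), the kernel of $c(\cdot,\cdot)$ on $V_h$ is $\Px$. Taking $z=w_h$ in \eqref{eq:airy} therefore shows that
$$
\Pi_h\eps(u_h)=0\quad\Longrightarrow\quad w_h\in\Px.
$$
Refining the mesh produces no further inextensional deflections. The next theorem quantifies this.

\begin{theorem}[Locking]\label{thm:lock}
Let $k\ge1$ in case (C) and $k\ge2$ in case (S). Let $f\in L^2(\Omega)$ be orthogonal to $\Px$, and suppose that $\bar f(x):=\int_0^1f(x,y)\,dy$ is not the zero function. Then, for all $h$ and $t$,
\begin{equation}\label{eq:lock}
J(t)\ge J_0>0,\qquad J_h(t)\lesssim t^2h^{-4k}\|f\|^2.
\end{equation}
In particular, on every mesh of the family,
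$$
\liminf_{t\to0}\|w^t-w_h^t\|\ge J_0/\|f\|.
$$
\end{theorem}
\begin{proof}
If $J_0=0$, then $\bar f$ annihilates every $a\in C_c^\infty(0,1)$ with $\int_0^1\varphi''a\,dx=0$. It is then a multiple of $\varphi''$. Since $\bar f$ has mean zero and $\varphi''>0$, this forces $\bar f=0$. Hence $J_0>0$.

As $f$ is orthogonal to the kernel of $c$, there is $z\in V_h$ with
\begin{equation}\label{eq:z}
c(w,z)=(f,w)\qquad\text{for all }w\in V_h.
\end{equation}
With $p$ from Lemma~\ref{lem:jump}(b),
$$
\|z_y\|^2\lesssim c(z,z)=(f,z-p)\lesssim h^{-k}\|f\|\,\|z_y\|.
$$
Thus $\|z_y\|\lesssim h^{-k}\|f\|$.

Let $k\ge2$. Apply Lemma~\ref{lem:jump}(c) to $z-p$, and replace $z$ by $z-p-r$. This preserves \eqref{eq:z} and gives
$$
|z|_{2,h}\lesssim h^{-k}\|z_y\|\lesssim h^{-2k}\|f\|.
$$
By \eqref{eq:z}, \eqref{eq:airy} and \eqref{eq:commute}, every $u_h\in U_h$ satisfies
\begin{equation}\label{eq:work}
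|(f,w_h)|=|\langle\Pi_h\eps(u_h),z\rangle|\lesssim h^{-2k}\|f\|\,\|\Pi_h\eps(u_h)\|.
\end{equation}

Let $k=1$, so that the support is (C). Then $\eps_{\tau\tau}(u_h)=0$ on $x=0$ and $x=1$, and $\nabla_h^2z=0$. Only the edges in $\Eh'$ contribute to the pairing, and \eqref{eq:work} follows from Lemma~\ref{lem:jump}(a).

In both cases, $b_h\ge0$ and Young's inequality give
$$
J_h(t)\le\sup_{u_h\in U_h}\big\{2(f,w_h)-t^{-2}m(\Pi_h\eps(u_h))\big\}\lesssim t^2h^{-4k}\|f\|^2.
$$
The last assertion follows from $J(t)-J_h(t)=(f,w^t-w_h^t)$.
\end{proof}

For example, take $\varphi=x^2/2$ in case (C), and let $f$ be the Legendre polynomial of degree $k+1$ on $(0,1)$. The isoparametric and exact reduced strains then coincide for every $k\ge1$.

\begin{remark}
The theorem also covers Naghdi's model. Discrete rotations and shear variables can be minimized out and absorbed into $b_h$. Plane bendings have no shear strain, so the exact compliance is still at least $J_0$.
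\end{remark}

\subsection{Isoparametric geometry}\label{sec:iso}
Let $k\ge2$, let $\varphi$ be general, and replace $\eps$ in \eqref{eq:method} by
$$
\eps_h(u):=\sym\nabla v+\sym(\nabla I_h\varphi\otimes\nabla w).
$$
The geometric error perturbs \eqref{eq:airy} at the order $h^{2k}$, which is also the order of the locking effect. The following inequality shows that the perturbation is nevertheless compact.

\begin{lemma}\label{lem:compact}
For every $\delta>0$ there is $C_\delta$ such that, for sufficiently small $h$,
$$
\|\nabla_h^2z\|\le\delta\,h^{-k}\|z_y\|+C_\delta\|z\|\qquad\text{for all }z\in V_h.
$$
\end{lemma}
\begin{proof}
Otherwise there is a sequence with
$$
h\to0,\qquad\|\nabla_h^2z\|=1,\qquad\|z_y\|\lesssim h^k,\qquad\|z\|\to0.
$$
By Lemma~\ref{lem:jump}(a) and (b), $\|q\|\to0$ and the polynomials $p$ are bounded. Hence all elementwise derivatives $\partial_x^jq$ are bounded in $L^2$. Moreover,
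$$
h^{-1/2}\|\jump{\partial_x^jq}\|_{\Eh^i}\lesssim h^{k-j}.
$$
The case $j=2$ shows that a subsequence of $\partial_x^2q$ converges in $L^2$. The cases $j=0,1$ and elementwise integration by parts give
$$
(\partial_x^2q,\psi)=(q,\psi_{xx})+o(1)\to0\qquad\text{for all }\psi\in C_c^\infty(\Omega).
$$
The limit is therefore zero. Since $\|\nabla_h^2(z-q)\|\lesssim h^{k-1}$, this contradicts $\|\nabla_h^2z\|=1$.
\end{proof}

\begin{theorem}[Reverse Poincar\'e inequality]\label{thm:iso}
There is $\Lambda>0$ such that, for sufficiently small $h$ and all $u_h\in U_h$,
\begin{equation}\label{eq:reverse}
\|w_h\|_{H^1(\Omega)}\le\Lambda\big(\|w_h\|+h^{-2k}\|\Pi_h\eps_h(u_h)\|\big).
\end{equation}
\end{theorem}
\begin{proof}
Write $w=w_h$ and $\chi:=I_h\varphi-\varphi$. The function $\chi$ is continuous and of size $O(h^{k+1})$. It vanishes at the vertices and on the sides $x=0$ and $x=1$. By \eqref{eq:commute} and \eqref{eq:airy}, every $z\in V_h$ satisfies
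$$
\langle\Pi_h\eps_h(u_h),z\rangle=c(w,z)+D(w,z),\qquad D(w,z):=\langle\sym(\nabla\chi\otimes\nabla w),z\rangle.
$$
Move the derivative off $\chi$ on each triangle and on each edge. In view of \eqref{eq:cofn}, the terms containing $\partial_\tau w\,\partial_\tau\partial_nz$ cancel, and
$$
D(w,z)=-\sum_{T\in\Th}\int_T\chi\,\nabla^2w:\cof\nabla^2z
+\sum_{e\in\Eh'}\int_e\chi\big(\partial_\tau^2z\,\jump{\partial_nw}+\partial_\tau^2w\,\jump{\partial_nz}\big)\,ds.
$$
Each product in $\nabla^2w:\cof\nabla^2z$ contains a derivative of $w_y$ or of $z_y$. Inverse estimates and Lemma~\ref{lem:jump}(a) thus yield
$$
|D(w,z)|\lesssim h^k\big(\|\nabla_h^2w\|\,\|z_y\|+\|\nabla_h^2z\|\,\|w_y\|\big).
$$

Set
$$
W:=h^{-k}\|w_y\|,\qquad Y:=\|\nabla_h^2w\|,\qquad E:=h^{-2k}\|\Pi_h\eps_h(u_h)\|.
$$
Take $z=w-r$, with $r$ from Lemma~\ref{lem:jump}(c) applied to $w$. Then $z_y=w_y$, $|z|_{2,h}\lesssim Y+W$ and $\|\nabla_h^2z\|\lesssim Y+h^{k-1}W$. After division by $h^{2k}$, the preceding relations give
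$$
W^2\lesssim E(Y+W)+YW+h^{k-1}W^2.
$$
For small $h$ this implies $W\lesssim E+Y$. Lemma~\ref{lem:compact} then gives $W\lesssim E+\|w\|$. Finally, Lemma~\ref{lem:jump}(b) and the equivalence of norms on $\Px$ give $\|w\|_{H^1(\Omega)}\lesssim W+\|w\|$.
\end{proof}

\begin{corollary}\label{cor:iso}
There is a smooth load $f$ for which the isoparametric method satisfies
$$
\liminf\|w^t-w_h^t\|>0
$$
along every sequence with $h\to0$ and $t/h^{2k}\to0$.
\end{corollary}
\begin{proof}
Choose an oscillating function $a\in\mathcal A\cap C_c^\infty(0,1)$ with $\|a\|_{H^1}>\Lambda\|a\|$, and set $f:=(\beta a'')''$. Then $a$ is the maximizer in \eqref{eq:J0}, so $w^t\to a$ in $L^2$.

Suppose that $w_h^t\to a$ in $L^2$ along a subsequence. Since
$$
t^{-2}m(\Pi_h\eps_h(u_h^t))\le(f,w_h^t)\lesssim1,
$$
the last term in \eqref{eq:reverse} tends to zero. Weak lower semicontinuity gives $\|a\|_{H^1}\le\Lambda\|a\|$, which contradicts the choice of $a$.
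\end{proof}

The proof is unaffected if $m$ and $f$ are also evaluated on the discrete surface. Only the bounds $m(\sigma)\gtrsim\|\sigma\|^2$ and $\|f\|\lesssim1$ were used for the discrete data.

\section{Sharpness of the Threshold}\label{sec:sharp}

In this section $k\ge2$, the strain is \eqref{eq:strain}, and the support is (S) or (F). Assumption~\ref{ass:T} is not needed.

\subsection{Recovery of the horizontal displacement}
The next lemma is a converse of Theorem~\ref{thm:airy}. It adapts the exactness of the Hellan--Herrmann--Johnson sequence \cite{CHH} to the present boundary conditions.

\begin{lemma}\label{lem:recover}
Let $w_h\in V_h$ with $(\varphi'',w_h)=0$. Then there is $v_h$ such that $u_h=(v_h,w_h)\in U_h$ and
$$
\|\Pi_h\eps(u_h)\|\lesssim\sup_{z\in Z_h,\ |z|_{2,h}\le1}c(w_h,z).
$$
\end{lemma}
\begin{proof}
Let $G_h:=\{g\in V_h^2:\ g\cdot n=0\text{ on }\Gamma_s\}$. Consider the functionals on $\Sigma_h$ given by
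\begin{equation}\label{eq:F}
F(\sigma)=\langle\sigma,z\rangle+\gamma_1\int_\Omega\sigma_{11}+\gamma_2\int_\Omega\sigma_{22},\qquad z\in Z_h,\quad\gamma_1,\gamma_2\in\mathbb R,
\end{equation}
where $\gamma_2=0$ in case (F). By \eqref{eq:green} and the divergence theorem, they vanish on $\sym\nabla G_h$.

Let $\|F\|$ be the dual norm with respect to $L^2$. Applying \eqref{eq:green} to $g=(x,0)$ and $g=(0,y)$ shows that $\gamma_i=F(e_i\otimes e_i)$. Hence $|\gamma_i|\lesssim\|F\|$. Next, let $\sigma\in\Sigma_h$ have the interior moments of $\cof\nabla_h^2z$ and the edge values $\sigma_{\tau\tau}=-h^{-1}\jump{\partial_nz}$. Then $\langle\sigma,z\rangle=|z|_{2,h}^2$, and scaling gives $\|\sigma\|\lesssim|z|_{2,h}$. Consequently,
\begin{equation}\label{eq:Fbound}
|\gamma_1|+|\gamma_2|+|z|_{2,h}\lesssim\|F\|.
\end{equation}

Let $B$ and $B_f$ be the numbers of edges on $\partial\Omega$ and on $\Gamma_f$. By \eqref{eq:Fbound}, the functionals \eqref{eq:F} form a space of dimension $\dim V_h+1$ in case (S) and $\dim V_h-kB_f$ in case (F). On the other hand, Euler's formula and \eqref{eq:dofs} give
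$$
\dim\Sigma_h=3\dim V_h-kB-3.
$$
The space $G_h$ contains no nonzero rigid motion, and
$$
\dim G_h=\begin{cases}2\dim V_h-kB-4&\text{in case (S)},\\ 2\dim V_h-k(B-B_f)-3&\text{in case (F)}.\end{cases}
$$
In both cases $\dim\Sigma_h-\dim G_h$ equals the dimension found above. Every functional that vanishes on $\sym\nabla G_h$ is therefore of the form \eqref{eq:F}.

Set $v^0:=-I_h(w_h\nabla\varphi)$. Since $\varphi'$ is constant on each straight edge of the panel, $(v^0,w_h)\in U_h$. Let $\sigma^0:=\Pi_h\eps(v^0,w_h)$. For $k\ge2$ the interpolation preserves mean values, so \eqref{eq:strain} gives
$$
\int_\Omega\sigma^0_{11}=-(\varphi'',w_h)=0,\qquad\int_\Omega\sigma_{22}^0=0.
$$
Let $\sym\nabla g$ be the $L^2$ projection of $\sigma^0$ onto $\sym\nabla G_h$, and set $v_h:=v^0-g$. Then $\sigma^1:=\Pi_h\eps(u_h)=\sigma^0-\sym\nabla g$, and the functional $F=(\sigma^1,\cdot)$ has the form \eqref{eq:F}. Theorem~\ref{thm:airy} and \eqref{eq:Fbound} give
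$$
\|\sigma^1\|^2=F(\sigma^0)=\langle\sigma^0,z\rangle=c(w_h,z),\qquad|z|_{2,h}\lesssim\|\sigma^1\|.
$$
The assertion follows.
\end{proof}

\subsection{Approximation of plane bendings}
For a continuous piecewise smooth displacement $u=(v,w)$, define
$$
\tn{u}:=\|w\|_{H^1(\Omega)}+|w|_{2,h}+\|\nabla_h\eps(u)\|+h^{-1}\|\eps(u)\|.
$$

\begin{theorem}\label{thm:approx}
Let $a\in\mathcal A$ be smooth. The following hold with constants that depend on $a$.
\begin{itemize}
\item[(i)] In case (S), for every $t>0$ there is $u_h\in U_h$ with
$$
\tn{u_h-u_a}+t^{-1}\|\Pi_h\eps(u_h)\|\lesssim h^{k-1}+h^kt^{-1/2}.
$$
\item[(ii)] In case (F), there is $u_h\in U_h$ with $\Pi_h\eps(u_h)=0$ and $\tn{u_h-u_a}\lesssim h^{k-2}$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\partial_ya=0$, the nodal interpolant satisfies
\begin{equation}\label{eq:res}
|c(I_ha,z)|=|c(I_ha-a,z)|\lesssim h^k\|z_y\|.
\end{equation}
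In both cases, set $w_h:=I_ha+e_h+\text{const}$, where $e_h\in Z_h$ is specified below and the constant ensures $(\varphi'',w_h)=0$. Take $v_h$ from Lemma~\ref{lem:recover}.

Apply \eqref{eq:poinc} to $\partial_xe_h$ and $\partial_ye_h$, with the means over $x=0$ and $y=0$, respectively. This gives $\|\nabla e_h\|\lesssim|e_h|_{2,h}$. Together with $(\varphi'',w_h-a)=0$, it yields
$$
\|w_h-a\|_{H^1(\Omega)}+|w_h-a|_{2,h}\lesssim h^{k-1}+|e_h|_{2,h}.
$$
Because $\eps(u_a)=0$ and $\sym\nabla v_h\in\Sigma_h$,
$$
\eps(u_h-u_a)=\Pi_h\eps(u_h)+(1-\Pi_h)\sym\big(\nabla\varphi\otimes\nabla a+\nabla\varphi\otimes\nabla(w_h-a)\big).
$$
Use \eqref{eq:interp} with $j=k$ for the first product and with $j=1$ for the second. An inverse estimate for $\Pi_h\eps(u_h)$ then gives
\begin{equation}\label{eq:triple}
\tn{u_h-u_a}\lesssim h^{k-1}+|e_h|_{2,h}+h^{-1}\|\Pi_h\eps(u_h)\|.
\end{equation}

For (i), let $\delta:=\min\{t,h\}$. Define $e_h$, up to a constant, by
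$$
c(I_ha+e_h,z)+\delta\,(e_h,z)_{2,h}=0\qquad\text{for all }z\in V_h.
$$
Taking $z=e_h$ and using \eqref{eq:res} gives $\|\partial_ye_h\|^2+\delta|e_h|_{2,h}^2\lesssim h^{2k}$. Hence
$$
|e_h|_{2,h}\lesssim h^{k-1/2}+h^kt^{-1/2}.
$$
Lemma~\ref{lem:recover} gives $\|\Pi_h\eps(u_h)\|\lesssim\delta|e_h|_{2,h}$. Now (i) follows from \eqref{eq:triple}.

For (ii), the functions in $Z_h$ vanish on $y=1$, so $\|z\|\le\|z_y\|$ on $Z_h$. There is thus a unique $e_h\in Z_h$ with $c(I_ha+e_h,z)=0$ for all $z\in Z_h$. By \eqref{eq:res}, $\|e_h\|\lesssim h^k$, and an inverse estimate gives $|e_h|_{2,h}\lesssim h^{k-2}$. Lemma~\ref{lem:recover} gives $\Pi_h\eps(u_h)=0$, and \eqref{eq:triple} proves (ii).
\end{proof}

\subsection{Absence of stiffening}
To pass from approximation to compliance, the discrete bending energy must not itself be too stiff. Assume that
\begin{equation}\label{eq:B}
b_h(u_h)^{1/2}\le b(u_a)^{1/2}+C\tn{u_h-u_a}\qquad\text{for all }u_h\in U_h\text{ and smooth }a\in\mathcal A.
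\end{equation}

This holds for the Hellan--Herrmann--Johnson energy with exact geometry,
$$
b_h(u):=\sup_M\Big\{2\sum_{T}\int_TM:\rho(u)-2\sum_{e\not\subset\Gamma_f}\int_eM_{nn}\,\nu\cdot\jump{\partial_nu}\,ds-b^*(M)\Big\}.
$$
Here $M$ ranges over piecewise polynomial bending moments of fixed degree with single-valued $M_{nn}$, and $b^*$ is the complementary bending energy. Indeed, $b_h^{1/2}$ is a seminorm and $b_h(u_a)\le b(u_a)$. It therefore suffices to bound $\|\rho(u)\|$ and $h^{-1/2}\|\nu\cdot\jump{\partial_nu}\|$, taken over the triangles and edges above, by $\tn{u}$ for $u=u_h-u_a$.

These quantities involve $v$ only through $\partial_xv_1$, $\nabla_h^2v_1$ and $\jump{\partial_nv_1}$. The field $\sym\nabla v=\eps(u)-\sym(\nabla\varphi\otimes\nabla w)$ contains $\partial_xv_1$, and its gradient determines $\nabla_h^2v$. Since $v$ is continuous, the jump of this field controls $\jump{\partial_nv}$ on interior edges. On the straight sides of the panel, $\partial_xv_1=\eps_{11}-\varphi'w_x$. On its curved supported sides, $v_2=0$ and hence $\partial_yv_1=2\eps_{12}-\varphi'w_y$. The trace inequality now gives \eqref{eq:B}.

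\begin{corollary}\label{cor:nolock}
Assume \eqref{eq:B}, and let $f\in L^2(\Omega)$. Then $\liminf J_h(t)\ge J_0$ along every sequence with $h\to0$ in each of the following situations:
\begin{itemize}
\item[(i)] the support is (S), $k\ge2$, and $t/h^{2k}\to\infty$;
\item[(ii)] the support is (F), $k\ge3$, and $t$ is arbitrary.
\end{itemize}
\end{corollary}
\begin{proof}
Fix a smooth $a\in\mathcal A$ and insert the displacement from Theorem~\ref{thm:approx} into \eqref{eq:method}. Its scaled membrane energy tends to zero, and \eqref{eq:B} gives
$$
\liminf J_h(t)\ge2(f,a)-b(u_a).
$$
Smooth functions are dense in $\mathcal A$, so the supremum of the right-hand side is $J_0$.
\end{proof}

Consider case (S) with $k\ge2$, the meshes of Assumption~\ref{ass:T}, the loads of Theorem~\ref{thm:lock}, and a bending energy satisfying \eqref{eq:B}. As $h,t\to0$, the two results combine to give
$$
\frac{J_h(t)}{J(t)}\to0\quad\text{if }\frac{t}{h^{2k}}\to0,\qquad\qquad
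\liminf\frac{J_h(t)}{J(t)}\ge1\quad\text{if }\frac{t}{h^{2k}}\to\infty.
$$
The supports (S) and (F) have the same inextensional displacements and the same limit problem. For $k\ge3$, however, the method locks under the first and does not stiffen under the second.

\begin{remark}
Corollary~\ref{cor:nolock} excludes spurious stiffening but is not an error estimate for $u_h^t$. The free-edge case with $k\le2$ and doubly curved shells are not decided here.
\end{remark}

\end{document}
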